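\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\coA}{{\it c}\mathscr{A}}
\newcommand{\pls}{\mathscr{P}^{\infty}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\pr}{pr}

\title{Phase limit sets of discriminants are unions of prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
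 A theorem of Nisse and Sottile states that the phase limit set of a reduced
 discriminant in dimension $d=3$ is a union of prisms over discriminant coamoebas in
 dimension two. We give a short proof by induction, which uses no tropical geometry
 and holds for every $d$. We then show that the prisms of the non-splitting
 hyperplanes suffice, and recover their results on non-splitting flats and essential
 flacets.
\end{abstract}

\maketitle

\section*{Introduction}

The $A$-discriminant of Gelfand, Kapranov, and Zelevinsky~\cite{GKZ} detects the
singular polynomials with support $A$. Removing its homogeneities leaves the reduced
discriminant $D_B\subset(\CC^\times)^d$, which depends on a Gale dual $B\subset\ZZ^d$
of $A$. Kapranov~\cite{Kapranov} parameterized $D_B$ by the complement of the
hyperplane arrangement that $B$ defines. For $d=2$, Nilsson and Passare~\cite{NP} used
this parameterization to describe the coamoeba of $D_B$, its set of arguments, in terms
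of polygons. Passare and Sottile~\cite{PS} gave a second proof.

The phase limit set~\cite{NS13} of a variety records the arguments that occur at
infinity. Nisse and Sottile~\cite{NS24} computed it for linear spaces and went on to
study it for discriminants. Their work culminates in the theorem that for $d=3$ the
phase limit set of $D_B$ is a union of prisms over the closed coamoebas of the planar
discriminants $D_{B|_H}$, where $H$ is a hyperplane of the
arrangement~\cite[Theorem~4.2]{NS24}. Theirs is the only earlier proof that we know.
It starts from the description of phase limit sets by initial schemes~\cite{NS13},
follows these schemes under maps of tori by means of tropical
compactifications~\cite{Tevelev}, and then compares the rays of the Bergman
fan~\cite{FS} with those of the tropical discriminant~\cite{DFS}.

We prove this theorem, for all $d$, directly from the parameterization
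(Theorem~\ref{Th:prisms}). The vectors of a Gale dual sum to zero, and the idea is to
drop that condition so that we may induct on subsets of $B$. If parameters converge to
a point $x\neq0$ while their images go to infinity, then only the vectors vanishing at
$x$ are responsible, and these form a proper subset of $B$. Separating the vectors that
vanish at a limit point from the others is how Nisse and Sottile treat linear spaces.
The new step is Lemma~\ref{L:shell}, which says that the parameters may be kept away
from $0$ and $\infty$ whatever the sum of $B$ may be.

Nisse and Sottile have two further structure theorems, for non-splitting flats and for
essential flacets~\cite[Theorems~4.8 and~4.13]{NS24}, from which they deduce the case
$d=3$. We do not need them for Theorem~\ref{Th:prisms}, but we obtain both afterwards in
Theorem~\ref{Th:nonsplitting}. That theorem also connects the two notions, a point they
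left open for $d>3$. We do not address their conjecture that for $d>2$ the phase limit
set is the whole closed coamoeba.

Section~\ref{S:linear} fixes notation and reviews the case of linear spaces.
Section~\ref{S:HK} defines the Horn--Kapranov map and its strata. The prism theorem is
proved in Section~\ref{S:prisms}, and Section~\ref{S:nonsplitting} discards the prisms
that are not needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phase limits and linear spaces}\label{S:linear}

Let $\TT\subset\CC^\times$ be the unit circle. The homomorphisms
$\Log\colon(\CC^\times)^d\to\RR^d$ and $\Arg\colon(\CC^\times)^d\to\TT^d$ apply
$z\mapsto\log|z|$ and $z\mapsto z/|z|$ to each coordinate. A sequence $x_i$ in
$(\CC^\times)^d$ \emph{escapes} if $\|\Log x_i\|\to\infty$. For any subset
$X\subset(\CC^\times)^d$, the \emph{coamoeba} is $\coA(X):=\Arg(X)$, the \emph{closed
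coamoeba} is its closure, and the \emph{phase limit set} $\pls(X)$ consists of the
limits of $\Arg(x_i)$ for escaping sequences in $X$. Equivalently,
\[
  \pls(X)\ =\ \bigcap_{R>0}\overline{\Arg\{x\in X\mid \|\Log x\|>R\}}\,.
\]
Thus $\pls(X)$ is a closed subset of $\overline{\coA(X)}$, and neither set changes when
$X$ is replaced by its closure.

We use three textbook facts about complex varieties~\cite{Mumford}.
\begin{enumerate}
 \item[(A)] On an irreducible variety of dimension $d$, every component of the common
   zero set of $k$ regular functions has dimension at least $d-k$.
 \item[(B)] The image of a morphism contains a Zariski open subset of its Zariski
   closure which is dense in the classical topology. In particular, a nonconstant
   regular function on an irreducible variety omits only finitely many values.
 \item[(C)] A locally closed subvariety of $\CC^d$ of positive dimension is unbounded.
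\end{enumerate}

Let $B$ be a finite multiset of nonzero linear forms on $\CC^d$, and let $\calH_B$ be the
arrangement of their kernels. For $F\subset B$, set $F^c:=B\smallsetminus F$ and let
$U_F\subset\CC^d$ be the set where no form of $F$ vanishes. A \emph{flat} is an
intersection $L$ of hyperplanes of $\calH_B$, with $L=\CC^d$ allowed. Write $B_L$ for
the forms that vanish on $L$, and $L^\circ$ for the set of points of $L$ at which no
other form vanishes. The sets $L^\circ$ partition $\CC^d$.

The following result is not used later. We recall it, with the argument of Nisse and
Sottile, because both halves of that argument reappear in our induction. Put
$\lambda_F(y):=(\langle b,y\rangle\mid b\in F)$.

\begin{proposition}[{\cite[Theorem~2.3]{NS24}}]\label{P:linear}
 If $B$ spans the dual of $\CC^d$, then the closed coamoeba of $\lambda_B(U_B)$ is the
 union over the nonzero flats $L$ of
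 \[
   \overline{\coA(\lambda_F(U_F))}\times\coA(\lambda_{F^c}(L^\circ))\,,
   \qquad\text{where }F=B_L\,.
 \]
 The terms with $L\neq\CC^d$ give the limits of arguments of those sequences that escape
 modulo scalars, that is, in the torus $(\CC^\times)^B/\CC^\times$.
\end{proposition}

\begin{proof}
 Let $\theta=\lim\Arg\lambda_B(y_i)$. Rescaling by positive numbers and passing to a
 subsequence, we may assume that $y_i\to x\neq0$. If $x\in L^\circ$, then
 $\theta=(\lim\Arg\lambda_F(y_i),\,\Arg\lambda_{F^c}(x))$ lies in the term of $L$.
 Conversely, for $v\in U_F$ and $x\in L^\circ$, the argument of
 $\lambda_B(x+\varepsilon v)$ tends to $(\Arg\lambda_F(v),\,\Arg\lambda_{F^c}(x))$ as
 $\varepsilon\to0^+$, and the sets of limits in question are closed. In both directions,
 the sequence escapes modulo scalars exactly when $F\neq\emptyset$.
\end{proof}

Applying this repeatedly to the first factor gives their decomposition by flags of
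flats~\cite[Corollary~2.4]{NS24}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Horn--Kapranov map}\label{S:HK}

From now on $B$ is a finite multiset of nonzero vectors in $\ZZ^d$, regarded as linear
forms on $\CC^d$. We make no assumption on its span or on its sum
$\sigma(B):=\sum_{b\in B}b$. For $t\in\CC^\times$ and $b\in\ZZ^d$ write
$t^b:=(t^{b_1},\dotsc,t^{b_d})$. The \emph{Horn--Kapranov map} is
\[
  \psi_B\ \colon\ U_B\longrightarrow(\CC^\times)^d\,,\qquad
  y\longmapsto\prod_{b\in B}\langle b,y\rangle^{b}\,,
\]
and $D_B$ is the closure of its image in $(\CC^\times)^d$. By~(B), this is an irreducible
variety. When $B$ generates $\ZZ^d$ and $\sigma(B)=0$, it is the \emph{reduced
discriminant} of a configuration Gale dual to $B$~\cite{Kapranov}. For $F\subset B$ and
$t\in\CC^\times$ we have
\begin{equation}\label{Eq:basic}
  \psi_B\ =\ \psi_F\,\psi_{F^c}\qquad\text{and}\qquad
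  \psi_B(ty)\ =\ t^{\sigma(B)}\psi_B(y)\,.
\end{equation}
Let $x\in\CC^d$, let $F\subset B$ consist of the forms that vanish at $x$, and let
$v\in U_F$. For $\varepsilon=2^{-i}$ with $i$ large, $x+\varepsilon v$ lies in $U_B$, and
as $i\to\infty$,
\begin{equation}\label{Eq:limit}
  \varepsilon^{-\sigma(F)}\,\psi_B(x+\varepsilon v)\ =\
  \psi_F(v)\,\psi_{F^c}(x+\varepsilon v)\ \longrightarrow\ \psi_F(v)\,\psi_{F^c}(x)\,.
\end{equation}
The factor $\varepsilon^{-\sigma(F)}$ has no effect on arguments.

Let $L$ be a flat, and set $F:=B_L$ and $b_L:=\sigma(F)$. As in~\cite{NS24}, the
\emph{stratum} of $L$ is
\[
  \scrP_L(B)\ :=\ \overline{\coA(Y_L(B))}\,,\qquad\text{where}\qquad
  Y_L(B)\ :=\ \psi_F(U_F)\cdot\psi_{F^c}(L^\circ)\,.
\]
Let $L^\perp\subset\ZZ^d$ be the lattice of integer forms vanishing on $L$. The points
$t^b$ with $b\in L^\perp$ generate a subtorus $K_L$, of dimension $d-\dim L$, which
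contains $D_F$. We write $\pr_L$ for the quotient of $(\CC^\times)^d$ by $K_L$, and also
for the quotient of $\TT^d$ by $\Arg(K_L)$. The \emph{restriction} $B|_L$ is the image of
$F^c$ in $\ZZ^d/L^\perp\simeq\ZZ^{\dim L}$. Its elements are nonzero forms on $L$, and
$\pr_L\circ\,\psi_{F^c}=\psi_{B|_L}$ on $L^\circ$. The \emph{prism} over the closed
coamoeba of $D_{B|_L}$ is $\pr_L^{-1}\bigl(\overline{\coA(D_{B|_L})}\bigr)\subset\TT^d$.

\begin{lemma}\label{L:strata}
 Let $L$ be a flat and $F=B_L$.
 \begin{enumerate}
  \item If $b_L\neq0$, then $\scrP_L(B)\subset\pls(D_B)$.
  \item If $D_F=K_L$, then $Y_L(B)$ is dense in $\pr_L^{-1}(D_{B|_L})$, and so
    $\scrP_L(B)$ is the prism over the closed coamoeba of $D_{B|_L}$. This applies
    when $L$ is a hyperplane with $b_L\neq0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 If $b_L\neq0$, then the points $\psi_B(x+\varepsilon v)$ in~\eqref{Eq:limit} escape,
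 which gives~(1). If $D_F=K_L$, then $Y_L(B)$ is dense in
 $K_L\cdot\psi_{F^c}(L^\circ)=\pr_L^{-1}(\psi_{B|_L}(L^\circ))$, and the first claim
 of~(2) follows as $\pr_L$ is open and commutes with $\Arg$. For a hyperplane with
 $b_L\neq0$, the torus $K_L$ has dimension one and $\psi_F$ is nonconstant
 by~\eqref{Eq:basic}, so $D_F=K_L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The phase limit set as a union of prisms}\label{S:prisms}

\begin{theorem}\label{Th:prisms}
 For every finite multiset $B$ of nonzero vectors in $\ZZ^d$,
 \begin{equation}\label{Eq:main}
   \pls(D_B)\ =\ \bigcup_H\scrP_H(B)\,,
 \end{equation}
 where $H$ runs over the hyperplanes of $\calH_B$ with $b_H\neq0$. Each $\scrP_H(B)$ in
 this union is the prism over the closed coamoeba of $D_{B|_H}$.
\end{theorem}

For a reduced discriminant with $d=3$ this is~\cite[Theorem~4.2]{NS24}, whose proof uses
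the same hyperplanes. The conditional clause of that theorem is immediate: if
$\overline{\coA(D_B)}=\pls(D_B)$, as conjectured there, then~\eqref{Eq:main} describes
the closed coamoeba.

We first show that it is enough to consider parameters in a fixed spherical shell.

\begin{lemma}\label{L:shell}
 Let $d\geq2$ and $S:=\{y\in U_B\mid 1\leq\|y\|\leq2\}$. Then
 $\pls(D_B)=\pls(\psi_B(S))$.
\end{lemma}

\begin{proof}
 Write $\psi=(\psi_1,\dotsc,\psi_d)$ for $\psi_B$ and $\sigma$ for $\sigma(B)$. If
 $\sigma=0$, then $\psi(S)=\psi(U_B)$ by~\eqref{Eq:basic} and we are done. Otherwise,
 order the coordinates so that $\sigma_1\neq0$. Then $\sigma$ and the last basis vector
 $e_d$ are linearly independent. We show that $\Arg\psi(y)\in\pls(\psi(S))$ for every
 $y\in U_B$. This suffices, as the closed set $\pls(\psi(S))$ then contains
 $\overline{\coA(D_B)}\supset\pls(D_B)$.

 Let $Z$ be an irreducible component through $y$ of
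 \[
   \{z\in U_B\mid \psi_j(z)=\psi_j(y)\ \text{ for }j=1,\dotsc,d{-}1\}\,.
 \]
 By~(A), $\dim Z\geq1$. We choose points $z_i\in Z$ and integers $m_i$ with
 $\psi_d(z_i)=2^{m_i}\psi_d(y)$. If $\psi_d$ is not constant on $Z$, then by~(B) we may
 do so with $m_i\to\infty$. If it is constant, then by~(C) we may do so with $m_i=0$ and
 $\|z_i\|\to\infty$. Now take integers $k_i$ with $y_i:=2^{-k_i}z_i\in S$.
 By~\eqref{Eq:basic},
 \[
   \psi(y_i)\ =\ 2^{\,m_ie_d-k_i\sigma}\,\psi(y)\,.
 \]
 These points all have argument $\Arg\psi(y)$. They escape, since $e_d$ and $\sigma$ are
 independent and $|m_i|+|k_i|\to\infty$ in either case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:prisms}]
 By Lemma~\ref{L:strata}, only the inclusion $\subset$ in~\eqref{Eq:main} remains. We
 use induction on $|B|$. If $B=\emptyset$, then $D_B$ is a point and $\pls(D_B)$ is empty.
 Otherwise, change the basis of $\ZZ^d$ so that $B$ spans $\QQ^r\times\{0\}$. Then
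 $\psi_B$ depends only on the first $r$ variables and its other $d-r$ coordinates equal
 $1$. We may therefore assume that $B$ spans $\QQ^d$.

 If $d=1$, the only hyperplane is $H=\{0\}$. Either $b_H=0$ and $D_B$ is a point, or
 $b_H\neq0$ and the union is $\scrP_H(B)=\overline{\coA(D_B)}$. The inclusion holds in
 both cases.

 Let $d\geq2$ and $\theta\in\pls(D_B)$. By Lemma~\ref{L:shell} and compactness, there are
 $y_i\in U_B$ converging to a point $x\neq0$ such that $\psi_B(y_i)$ escapes and
 $\Arg\psi_B(y_i)\to\theta$. Let $F$ consist of the forms vanishing at $x$. As $B$ spans,
 $F\neq B$. Since $\psi_{F^c}(y_i)$ converges to $c:=\psi_{F^c}(x)\in(\CC^\times)^d$, the
 other factor $\psi_F(y_i)$ escapes. Hence
 \[
   \theta\ \in\ \pls(D_F)\cdot\Arg(c)\,.
 \]
 By induction, $\theta\in\scrP_H(F)\cdot\Arg(c)$ for a hyperplane $H$ of $\calH_F$ with
 $\sigma(F_H)\neq0$. As $x\in H$, every form of $B$ that vanishes on $H$ lies in $F$.
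 Thus $G:=F_H$ equals $B_H$, and $b_H\neq0$.

 It remains to see that $\scrP_H(F)\cdot\Arg(c)\subset\scrP_H(B)$. A point of $Y_H(F)$
 has the form $w=\psi_G(u)\,\psi_{F\smallsetminus G}(v)$ with $u\in U_G$ and
 $v\in H\cap U_{F\smallsetminus G}$. Apply~\eqref{Eq:limit} to $B\smallsetminus G$. Since
 $x+\varepsilon v\in H$, the points
 $\psi_G(u)\,\psi_{B\smallsetminus G}(x+\varepsilon v)$ lie in $Y_H(B)$, and their
 arguments tend to $\Arg(wc)$. So $\Arg(wc)\in\scrP_H(B)$, and taking closures finishes
 the proof.
\end{proof}

The argument in~\cite{NS24} sets aside the strata of one-dimensional flats because they
have dimension less than $d$. Theorem~\ref{Th:prisms} shows that those with $b_L\neq0$
lie in the union of the prisms.

\begin{example}
 The running example of~\cite{NS24} is
 \[
   B\ =\ \{(1,0,0),\,(0,1,0),\,(0,0,1),\,(1,2,0),\,(-2,-1,-2),\,(0,-2,1)\}\,.
 \]
 The line $L$ through $(0,0,1)$ has $b_L=(2,3,0)$, and its stratum is the
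 two-dimensional torus $\TT^2\times\{1\}$. For the hyperplane $H=\{y_1=0\}$ we have
 \[
   \psi_{B|_H}(s,1)\ =\
   \left(\frac{-4s^3}{(s+2)(1-2s)^2}\,,\ \frac{1-2s}{(s+2)^2}\right).
 \]
 As $s\to0$, the arguments of these points accumulate at every point of
 $\TT\times\{1\}$. Thus the prism $\scrP_H(B)$ contains $\scrP_L(B)$.\hfill$\diamond$
\end{example}

\begin{remark}\label{R:dyadic}
 Every rescaling above was by a power of $2$. Indeed, the proof of~\eqref{Eq:main},
 including Lemmas~\ref{L:strata}(1) and~\ref{L:shell}, uses only that $\Arg$ applies to
 each coordinate a continuous homomorphism from $\CC^\times$ to a metrizable group,
 with $2$ in its kernel. Let $\Gamma:=\{2^m\mid m\in\ZZ^d\}$. Then~\eqref{Eq:main}
 remains true when $\Arg$ is replaced, in the definitions of both sides, by the quotient
 map $(\CC^\times)^d\to(\CC^\times)^d/\Gamma$. Explicitly, if $z_i\to z$ in
 $(\CC^\times)^d$ and $\gamma_iz_i$ is an escaping sequence in $D_B$ with
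 $\gamma_i\in\Gamma$, then $z\in\overline{\Gamma\cdot Y_H(B)}$ for some hyperplane $H$
 with $b_H\neq0$.\hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-splitting flats and essential flacets}\label{S:nonsplitting}

If $\sigma(B)=0$, then $\dim D_B\leq d-1$ by~\eqref{Eq:basic}. Call $B$
\emph{nondefective} if it spans $\QQ^d$, its sum is zero, and $\dim D_B=d-1$. The first
two conditions pass to every restriction $B|_L$.

Following Curran and Cattani~\cite{CC}, a flag of flats
$\CC^d=L_0\supset L_1\supset\dotsb\supset L_{d-1}$ with $\dim L_j=d-j$ is
\emph{non-splitting} if $b_{L_j}$ is not identically zero on $L_{j-1}$, for each
$j\geq1$. This says that the vectors of $B|_{L_{j-1}}$ vanishing on its hyperplane $L_j$
have nonzero sum. The flats $L_1,\dotsc,L_{d-1}$ of such a flag are also called
\emph{non-splitting}. A multiset of vectors is \emph{connected} if it has no partition
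into two nonempty parts whose spans meet only in $0$. A flat $L$ is an \emph{essential
flacet}~\cite{FS,NS24} if $B_L$ and $B|_L$ are connected, $\dim L>1$, and $b_L\neq0$.

\begin{theorem}\label{Th:nonsplitting}
 Let $B$ be nondefective and $d\geq3$.
 \begin{enumerate}
  \item If $L$ is a non-splitting flat, then $B|_L$ is nondefective and $\scrP_L(B)$ is
    the prism over the closed coamoeba of $D_{B|_L}$. If also $\dim L>1$, then
    $\scrP_L(B)$ is the closure of a nonempty open subset of\/ $\TT^d$.
  \item The set $\pls(D_B)$ is the union of the prisms $\scrP_H(B)$ of the non-splitting
    hyperplanes, and these hyperplanes are essential flacets. Consequently $\pls(D_B)$
    has pure dimension $d$ and is the union of the strata of the essential flacets.
 \end{enumerate}
\end{theorem}

Part~(1) contains~\cite[Theorem~4.8]{NS24} and part~(2)
contains~\cite[Theorem~4.13]{NS24}. For~(2) we use Remark~\ref{R:dyadic}, because a
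quotient by the discrete group $\Gamma$ retains complex dimensions. Closures of
varieties modulo a lattice were studied in the additive setting by Peterzil and
Starchenko~\cite{PeSt}. We need only the following observation.
\begin{enumerate}
 \item[($*$)] Let $f$ be a nonzero polynomial and $\gamma_i\in\Gamma$. Along a
   subsequence, suitable scalar multiples of $f(\gamma_ix)$ converge to a nonzero
   polynomial in the same variables, which has rational coefficients if $f$ does.
\end{enumerate}
To see this, divide $f(\gamma_ix)$ by the largest value at $\gamma_i$ of a monomial $x^a$
occurring in $f$. Each coefficient of $f$ is then multiplied by an element of the compact
set $\{1,\frac12,\frac14,\dotsc\}\cup\{0\}$, and at least one is multiplied by $1$.

\begin{lemma}\label{L:discard}
 If $B$ is nondefective and $d\geq2$, then~\eqref{Eq:main} still holds when we keep only
 those $H$ for which $b_H\neq0$ and $B|_H$ is nondefective.
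\end{lemma}

\begin{proof}
 Let $f$ define $D_B$ and let $\theta\in\pls(D_B)$. As $(\CC^\times)^d/\Gamma$ is
 compact, there is an escaping sequence $\gamma_ip_i\in D_B$ with $\gamma_i\in\Gamma$,
 $p_i\to p\in(\CC^\times)^d$, and $\Arg(p)=\theta$. Pass to a subsequence and let $g$ be
 the limit given by~($*$). Its zero set $W\subset(\CC^\times)^d$ is a hypersurface
 through $p$. By Baire's theorem, the points of $W$ having $d-1$ coordinates that are
 algebraically independent over $\QQ$ are dense in $W$. Since our union is closed, it
 suffices to show that it contains $\Arg(z)$ for each such point $z$.

 Apply Hurwitz's theorem on a line through $z$ on which $g$ is not identically zero. It
 gives points $z_i\to z$ with $f(\gamma_iz_i)=0$. The sequence $\gamma_iz_i$ escapes, so
 by Remark~\ref{R:dyadic} there is a hyperplane $H$ with $b_H\neq0$ such that
 $z=\lim\delta_i^{-1}w_i$, with $\delta_i\in\Gamma$ and $w_i\in Y_H(B)$. In particular,
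 $\Arg(z)\in\scrP_H(B)$.

 Suppose that $\dim D_{B|_H}<d-2$. Then $\dim Y_H(B)<d-1$ by Lemma~\ref{L:strata}(2). As
 $Y_H(B)$ is parameterized by rational functions over $\QQ$, it satisfies a nonzero
 polynomial $h$ over $\QQ$ in the $d-1$ coordinates that are independent at $z$. Applying
 ($*$) to $h$ and $\delta_i$ gives a nonzero polynomial over $\QQ$ in those coordinates
 that vanishes at $z$, a contradiction. Thus $B|_H$ is nondefective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:nonsplitting}]
 (1) For an arbitrary multiset $B$ and a hyperplane $H$ with $b_H\neq0$,
 \begin{equation}\label{Eq:dim}
   \dim D_B\ \geq\ 1+\dim D_{B|_H}\,.
 \end{equation}
 (Compare the specialization theorem of~\cite{CC}.) Indeed, the left side
 of~\eqref{Eq:limit} is a holomorphic function of $(v,x)\in U_{B_H}\times H^\circ$ of rank
 at most $\dim D_B$. It converges locally uniformly to the parameterization of $Y_H(B)$,
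 whose generic rank is $1+\dim D_{B|_H}$ by Lemma~\ref{L:strata}(2).

 Let $L=L_r$ lie in a non-splitting flag and set $F:=B_L$. Applying~\eqref{Eq:dim} to $F$
 and its successive restrictions along $L_1,\dotsc,L_r$ gives $\dim D_F\geq r=\dim K_L$.
 So $D_F=K_L$, and $\scrP_L(B)$ is the prism by Lemma~\ref{L:strata}(2).
 Applying~\eqref{Eq:dim} in the same way to $E:=B|_L$ along $L_{r+1},\dotsc,L_{d-1}$ gives
 $\dim D_E\geq\dim L-1$, so $E$ is nondefective.

 For the last claim we use the standard computation of the logarithmic Gauss
 map~\cite{Kapranov,Mikhalkin}. The Jacobian of $\log\psi_E$ at $y$ is the symmetric matrix
 $Q=\sum_{b\in E}bb^T/\langle b,y\rangle$, and $Qy=\sigma(E)=0$. For $y$ in a dense open
 set, $Q$ has corank one, so its image is $\{\xi\mid\langle\xi,y\rangle=0\}$. The
 differential of $\Arg\circ\,\psi_E$ sends $\eta$ to the imaginary part of $Q\eta$. If it
 is not surjective, then a nonzero real vector annihilates the image of $Q$, and $y$ is a
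 multiple of that vector. When $\dim L>1$, such $y$ are nowhere dense. Hence
 $\Arg\circ\,\psi_E$ is a submersion on a dense open set, so $\overline{\coA(D_E)}$ and the
 prism over it are closures of open sets.

 (2) Let $L_1$ be a hyperplane kept in Lemma~\ref{L:discard}. If $B|_{L_j}$ is
 nondefective and $\dim L_j\geq2$, then $\pls(D_{B|_{L_j}})\neq\emptyset$ by~(C), so
 Lemma~\ref{L:discard} for $B|_{L_j}$ keeps some hyperplane $L_{j+1}\subset L_j$. The
 resulting flag is non-splitting. Thus $L_1$ is non-splitting, and conversely every
 non-splitting hyperplane is kept, by~(1).

 Let $H$ be such a hyperplane. Then $b_H\neq0$, $\dim H>1$, and $B_H$ is connected as it
 spans a line. If $B|_H$ were disconnected, each of its two parts would sum to zero. Then
 $\psi_{B|_H}$ would be invariant under scaling the two corresponding summands of $H$
 independently, which would give $\dim D_{B|_H}\leq d-3$. So $H$ is an essential flacet.
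 The final assertion now follows from~(1) and Lemma~\ref{L:strata}(1).
\end{proof}

\end{document}
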